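# Freeness over coideal subalgebras by comparison of Hopf modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Skryabin's theorem that a weakly finite Hopf algebra is free on both sides over each finite dimensional right coideal subalgebra, and that such subalgebras are Frobenius. The accompanying category equivalences and the normal basis property are included. Two Hopf modules are compared through the smallest projective module that maps onto both, and one rank count shows that this module is isomorphic to one of them. We also give a condensed proof of the projectivity theorem for semilocal $H$-simple comodule algebras.

## Introduction

Nichols and Zoeller [7] proved that a finite dimensional Hopf algebra $H$ is free over its Hopf subalgebras. For a right coideal subalgebra $A$, Masuoka [3] showed that freeness is equivalent to $A$ being Frobenius. Skryabin [9, Th. 6.1] established both properties, and needed only that $A$ is finite dimensional and $H$ is weakly finite. Without weak finiteness even flatness can fail [12]. The purpose of this note is to simplify the proof of Skryabin's theorem, which appears with all its hypotheses and conclusions as Theorem 3.1.

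The proof in [9] attaches to a Hopf module $M$ a rational rank at each maximal ideal of $A$. At an ideal where this rank is largest, an analysis of the relations between generators shows that a direct power of $M$ is free, provided that the ideal contains no nonzero $H$-costable ideal. Since one does not know in advance where the maximum occurs, $A$ must first be proved $H$-simple. This is done by running the argument on a minimal costable ideal. The argument is then run on a power of $M$ to equalize the ranks, and finally on $M$ itself. The survey [11, §2] takes the same route, and [10] develops it further; see also [2, Ch. 12] for a textbook treatment. For finite dimensional $H$, projectivity also follows from the theorem of Coulembier, Stroiński and Zorman [1] on finite tensor categories, which is proved using ideals generated by minimal projective presentations.

Our argument goes as follows. Given finite dimensional Hopf modules $M$ and $N$, let $F$ be the smallest projective $A$-module that maps onto both. Extending scalars along the coaction produces a module $\widetilde F$ over $A\otimes H$. The choice of $F$ forces $\widetilde F$ to map onto $F\otimes H$. Both are free $H$-modules of rank $\dim F$, so this map is bijective. It follows that $F\cong M$ whenever $\dim M/MA^+\ge\dim N/NA^+$ (Theorem 2.1). Taking $N$ free gives the freeness of $M$. Costable ideals, fractional ranks and direct powers play no part, and weak finiteness is used once, for $H$ itself. The same comparison yields the Frobenius property and the main step towards the normal basis property.

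The common cover and its rank count are the new ingredients. Twisting $M\otimes H$ by the coaction is classical and is central in [7]. Using weak finiteness to turn a surjection into an isomorphism is Skryabin's idea. Other borrowed steps are credited where they occur.

Sections 1–3 contain the whole proof of Theorem 3.1 and assume only textbook facts about finite dimensional algebras and comodules. Section 4 proves the general projectivity theorem [9, Th. 3.5] for semilocal algebras. No dimension count is available there, so we keep Skryabin's choice of a maximal ideal and claim only a shorter form of his argument.

## Notations and conventions

We work over a field $k$. Unless otherwise stated, $H$ is a Hopf algebra with structure maps $\Delta,\varepsilon,s$, and $A$ is a right $H$-comodule algebra. The antipode $s$ need not be bijective. Coactions are written $\rho(m)=\sum m_{(0)}\otimes m_{(1)}$. A general reference is [5].

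An object of $\mathcal M_A^H$ is a right $A$-module and right $H$-comodule satisfying $\rho(ma)=\rho(m)\rho(a)$. The category ${}_A\mathcal M^H$ is defined with left modules and the rule $\rho(am)=\rho(a)\rho(m)$. An object is *$A$-finite* if it is finitely generated over $A$. The words "free" and "projective" refer to the underlying module.

A ring is *weakly finite* if every surjective endomorphism of a finitely generated free module is bijective. Equivalently, $XY=1$ implies $YX=1$ for square matrices, so the notion is left-right symmetric. Finite dimensional algebras are weakly finite.

Let $\operatorname{Max}A$ be the set of maximal two-sided ideals of $A$. We call $P\in\operatorname{Max}A$ *separating* if the composite
$$\varphi_P:A\xrightarrow{\ \rho\ }A\otimes H\longrightarrow A/P\otimes H$$
is injective. If $A$ is a right coideal subalgebra of $H$, then $A^+=A\cap\operatorname{Ker}\varepsilon$ is separating, because $\varphi_{A^+}$ is the inclusion $A\to H$.

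A bialgebra $H$ is *anti-Hopf* if $H^{\rm op}$ has an antipode. Replacing $A,H$ by $A^{\rm op},H^{\rm op}$ exchanges Hopf with anti-Hopf algebras and $\mathcal M_A^H$ with ${}_A\mathcal M^H$. It preserves weak finiteness and separating ideals.

## 1. Extension of scalars along the coaction

Put $T=A\otimes H$ and regard $T$ as a left $A$-module through $\rho$. A right $A$-module $V$ gives two right $T$-modules: $V\otimes H$ with the factorwise action, and
$$\widetilde V=V\otimes_AT.$$
Both are right modules over $H=1\otimes H$.

**Lemma 1.1.** *Let $V$ be a right $A$-module.*

(i) *$\widetilde V\cong V\otimes H$ as right $H$-modules.*

(ii) *If $M\in\mathcal M_A^H$ and $\pi:V\to M$ is an $A$-linear surjection, then*
$$\widetilde\pi:\widetilde V\to M\otimes H,\qquad v\otimes t\mapsto\rho(\pi v)\,t,$$
*is a $T$-linear surjection.*

*Proof.* For any right $H$-comodule $X$, the map $x\otimes h\mapsto\sum x_{(0)}\otimes x_{(1)}h$ is a bijection of $X\otimes H$. Its inverse is $x\otimes h\mapsto\sum x_{(0)}\otimes s(x_{(1)})h$.

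For $X=A$ this is an isomorphism of $(A,H)$-bimodules $A\otimes H\to T$, where $A$ acts on the source by multiplication in the first factor. Applying $V\otimes_A-$ gives (i).

In (ii), the map is well defined because $\rho(ma)=\rho(m)\rho(a)$. The case $X=M$ shows that $\rho(M)(1\otimes H)=M\otimes H$, so it is onto. $\square$

The next observation takes the place of the ideals of relations in [9, Lemmas 2.3, 3.2, 3.3].

**Lemma 1.2.** *Let $M\in\mathcal M_A^H$, let $\pi:F\to M$ be an $A$-linear surjection with $F$ projective, and let $P$ be separating. If the map*
$$\widetilde F/\widetilde F(P\otimes H)\longrightarrow M/MP\otimes H$$
*induced by $\widetilde\pi$ is injective, then $\pi$ is an isomorphism.*

*Proof.* The source of this map is $F\otimes_A(A/P\otimes H)$. Since $F$ is flat and $\varphi_P$ is injective, $f\mapsto f\otimes1$ embeds $F$ in it. If $\pi f=0$, then $f\otimes1$ is sent to zero, and so $f=0$. $\square$

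We need two more known facts. For the first, see [4, Lemma 2.10] and [9, Lemma 4.1]. The second is the usual filtration argument (cf. [6, §3]).

**Lemma 1.3.** *If $M\in{}_A\mathcal M^H$ is finite dimensional, then the right $A$-module $M^*$ has a coaction making it an object of $\mathcal M_A^H$.*

*Proof.* The action is $(\xi a)(m)=\xi(am)$. Take the standard dual coaction, determined by $\sum\xi_{(0)}(m)\,\xi_{(1)}=\sum\xi(m_{(0)})\,s(m_{(1)})$. Then
$$\sum(\xi_{(0)}a_{(0)})(m)\,\xi_{(1)}a_{(1)}
=\sum\xi(a_{(0)}m_{(0)})\,s(m_{(1)})s(a_{(1)})a_{(2)}
=\sum(\xi a)(m_{(0)})\,s(m_{(1)}).$$
This says that $\rho(\xi)\rho(a)=\rho(\xi a)$. $\square$

**Lemma 1.4.** *Let $\mathcal C$ be $\mathcal M_A^H$ or ${}_A\mathcal M^H$, and suppose that its $A$-finite objects are projective. Then each $M\in\mathcal C$ is isomorphic, as an $A$-module, to a direct sum of $A$-finite objects.*

*Proof.* The finite dimensional subcomodules of $M$ generate $A$-finite subobjects $N_\alpha$ whose sum is $M$. Well-order the indices and put $M_\alpha=\sum_{\beta<\alpha}N_\beta$. The object $(M_\alpha+N_\alpha)/M_\alpha$ is $A$-finite, hence projective. So $M_\alpha$ has an $A$-module complement $V_\alpha$ in $M_\alpha+N_\alpha$, isomorphic to that object. By transfinite induction $M=\bigoplus V_\alpha$. $\square$

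## 2. Comparison of finite dimensional Hopf modules

Throughout this section $H$ is weakly finite, $\dim A<\infty$, and $P\in\operatorname{Max}A$ is separating. Let $J$ be the radical of $A$, so that $A/J=\prod_{Q\in\operatorname{Max}A}A/Q$.

**Theorem 2.1.** *Let $M,N\in\mathcal M_A^H$ be finite dimensional, with $\dim M/MP\ge\dim N/NP$. Then $M$ is projective, and there is an $A$-linear surjection $M\to N$. In particular, $M\cong N$ as $A$-modules if $\dim M/MP=\dim N/NP$.*

*Proof.* For each $Q\in\operatorname{Max}A$ choose $X_Q\in\{M,N\}$ so that $W_Q=X_Q/X_QQ$ has the larger dimension, and take $X_P=M$. Since $A/Q$ is simple, $W_Q$ maps onto both $M/MQ$ and $N/NQ$. Let $F$ be the projective cover of $W=\bigoplus_QW_Q$, so that
$$F/FJ=W,\qquad F/FQ=W_Q.$$
As $W$ maps onto $M/MJ$ and $N/NJ$, projectivity and Nakayama's lemma give surjections $\pi_M:F\to M$ and $\pi_N:F\to N$.

By Lemma 1.1(ii) there is for each $Q$ a $T$-linear surjection
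$$\psi_Q:\widetilde F\xrightarrow{\ \widetilde\pi_{X_Q}\ }X_Q\otimes H\longrightarrow W_Q\otimes H.$$
The targets are annihilated by the pairwise comaximal ideals $Q\otimes H$. Hence the combined map $\psi:\widetilde F\to W\otimes H$ is surjective. Since $\widetilde F$ is projective over $T$, we can lift $\psi$ to a $T$-linear map
$$\sigma:\widetilde F\longrightarrow F\otimes H.$$
It is surjective modulo the nilpotent ideal $J\otimes H$, and therefore surjective. By Lemma 1.1(i) its source and target are free $H$-modules of the same finite rank $\dim F$. Weak finiteness shows that $\sigma$ is bijective.

Now $\psi_P$ is $\sigma$ followed by reduction modulo $P\otimes H$, so its kernel is $\widetilde F(P\otimes H)$. Since $X_P=M$, Lemma 1.2 shows that $\pi_M$ is an isomorphism. Thus $M$ is projective and $\pi_N\pi_M^{-1}$ maps it onto $N$. In the case of equal dimensions there are surjections in both directions, so they are isomorphisms. $\square$

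**Corollary 2.2.** *The algebra $A$ is Frobenius. Two objects of $\mathcal M_A^H$, or two objects of ${}_A\mathcal M^H$, of the same finite dimension are isomorphic as $A$-modules. The same holds when $H$ is a weakly finite anti-Hopf algebra.*

*Proof.* Of two such objects of $\mathcal M_A^H$, one maps onto the other by Theorem 2.1, so they are isomorphic. For ${}_A\mathcal M^H$, apply this to the duals, using Lemma 1.3. The objects $A$ and $A^*$ of $\mathcal M_A^H$ have equal dimension, so $A$ is Frobenius. The anti-Hopf case follows by passing to opposite algebras. $\square$

**Remark.** In particular $V^{\dim A}\cong A^{\dim V}$ for every finite dimensional Hopf module $V$. Taking $V=A/I$ shows that a proper costable ideal $I$ is zero. Thus $H$-simplicity, a prerequisite in [9], comes out here as a consequence.

## 3. Coideal subalgebras

**Theorem 3.1** (Skryabin). *Let $A$ be a finite dimensional right coideal subalgebra of a weakly finite Hopf or anti-Hopf algebra $H$. Put $D=H/HA^+$ and $D'=H/A^+H$.*

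(i) *$A$ is Frobenius, and it is a simple object in $\mathcal M_A^H$ and in ${}_A\mathcal M^H$.*

(ii) *Every object of either category is free over $A$. In particular, $H$ is free as a right and as a left $A$-module.*

(iii) *The functors $M\mapsto M/MA^+$ and $M\mapsto M/A^+M$ are equivalences of $\mathcal M_A^H$ and ${}_A\mathcal M^H$ with the categories of right $D$-comodules and right $D'$-comodules, respectively.*

(iv) *$H\cong D\otimes A$ as left $D$-comodules and right $A$-modules, and $H\cong A\otimes D'$ as left $D'$-comodules and left $A$-modules.*

*Proof of (i) and (ii).* These assertions are unchanged by passing to opposite algebras, so let $H$ be a Hopf algebra. We use section 2 with $P=A^+$. By Corollary 2.2, $A$ is Frobenius.

Let $M\in\mathcal M_A^H$ be finite dimensional and put $n=\dim M/MA^+$. Theorem 2.1 with $N=A^n$ gives $M\cong A^n$. If $M\in{}_A\mathcal M^H$ is finite dimensional, then $M^*$ is free by Lemma 1.3 and the previous case. Hence $M$ is free, because $A^*\cong A$. Lemma 1.4 extends freeness to all objects.

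A nonzero subobject of $A$ is free, so it has dimension at least $\dim A$ and equals $A$. $\square$

In (iii) and (iv), passing to opposite algebras exchanges the two halves. We therefore prove the first halves, allowing $H$ to be Hopf or anti-Hopf. The proof of (iii) is the usual descent argument (cf. [13, Th. 1], [9, Lemma 6.2]).

*Proof of (iii).* Put $\Phi(M)=M/MA^+$. For a vector space $V$, regard $V\otimes H$ as an object of $\mathcal M_A^H$ through its last factor, so that $\Phi(V\otimes H)=V\otimes D$. Since $\Delta(a)-1\otimes a\in A^+\otimes H$ for $a\in A$, the map
$$\Xi_M:M\to\Phi(M)\otimes H,\qquad m\mapsto\sum\overline{m_{(0)}}\otimes m_{(1)},$$
is a morphism in $\mathcal M_A^H$. The induced map $\Phi(M)\to\Phi(M)\otimes D$ is the comultiplication $\Delta_D$ when $M=H$, and is a $D$-comodule structure in general. The left coaction of $D$ on $H$ is $\lambda=\Xi_H$. By (ii), short exact sequences in $\mathcal M_A^H$ split over $A$. So $\Phi$ is exact, and it kills no nonzero object, since all objects are free.

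For a right $D$-comodule $V$ with coaction $\mu$, define
$$\Psi(V)=\operatorname{Ker}\bigl(\mu\otimes{\rm id}-{\rm id}\otimes\lambda:\ V\otimes H\to V\otimes D\otimes H\bigr)\in\mathcal M_A^H.$$
By exactness, $\Phi\Psi(V)$ is the kernel of $\mu\otimes{\rm id}-{\rm id}\otimes\Delta_D$ on $V\otimes D$. This kernel is $\mu(V)$, so ${\rm id}\otimes\varepsilon$ gives a natural isomorphism $\Phi\Psi(V)\cong V$.

By coassociativity $\Xi_M$ takes values in $\Psi\Phi(M)$. Under the isomorphism just found, $\Phi$ sends $\Xi_M:M\to\Psi\Phi(M)$ to the identity of $\Phi(M)$. Hence $\Phi$ kills the kernel and the cokernel of this map, and both are zero. $\square$

For (iv) we reduce to the socle, as in [8, Cor. 2.2] and [9, Lemma 6.4]. The algebra $C^*\otimes A$ below also comes from [9]. Corollary 2.2 makes it unnecessary to prove first that this algebra is $H$-simple.

*Proof of (iv).* For a finite dimensional subcoalgebra $C\subset D$ put $H_C=\lambda^{-1}(C\otimes H)$. This is a left $C$-comodule, and it is the kernel of the morphism $H\to(D/C)\otimes H$ in $\mathcal M_A^H$. By exactness $\Phi(H_C)\cong\Delta_D^{-1}(C\otimes D)=C$. Since $H_C$ is free,
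$$\dim H_C=\dim(C\otimes A).\tag{$*$}$$

Suppose that $C$ is simple. Make $B=C^*\otimes A$ an $H$-comodule algebra through its second factor. The ideal $C^*\otimes A^+$ is maximal. It is separating, since the associated map is the inclusion $C^*\otimes A\to C^*\otimes H$. Left $C$-comodules are right $C^*$-modules, so both $H_C$ and $C\otimes A$ are objects of $\mathcal M_B^H$. By $(*)$ and Corollary 2.2 they are isomorphic $B$-modules. Thus there is a $D$-colinear and $A$-linear isomorphism $H_C\to C\otimes A$.

The socle $H_0$ of the $D$-comodule $H$ is the direct sum of the $H_C$ with $C$ simple. These isomorphisms therefore combine to an injection $\theta_0:H_0\to D\otimes A$. Being Frobenius, $A$ is selfinjective, so $(\varepsilon\otimes{\rm id})\theta_0$ extends to an $A$-linear map $\gamma:H\to A$. The map
$$\theta=({\rm id}\otimes\gamma)\lambda:H\to D\otimes A$$
is $D$-colinear and $A$-linear. It agrees with $\theta_0$ on $H_0$ because $\theta_0$ is colinear. Being injective on the socle, $\theta$ is injective. For every finite dimensional subcoalgebra $C$ it maps $H_C$ into $C\otimes A$, hence onto $C\otimes A$ by $(*)$. These subcoalgebras exhaust $D$, so $\theta$ is bijective. $\square$

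## 4. Semilocal comodule algebras

An algebra $A\ne0$ is *$H$-simple* if its only costable ideals are $0$ and $A$. In that case every $P\in\operatorname{Max}A$ is separating. Indeed, $K=\operatorname{Ker}\varphi_P$ is an ideal contained in $P$, and
$$(\varphi_P\otimes{\rm id})\rho(K)=({\rm id}\otimes\Delta)\varphi_P(K)=0.$$
So $\rho(K)\subset K\otimes H$, and $K=0$.

Objects that are not $A$-finite are handled by grouping summands and using Eilenberg's swindle. This replaces [9, Lemmas 2.4, 2.5].

**Lemma 4.1.** *Let $\mathcal C$ be $\mathcal M_A^H$ or ${}_A\mathcal M^H$, and let $d$ be a positive integer. Suppose that each $A$-finite object $V$ is assigned a number $r(V)\in\frac1d\mathbb Z$, that $r$ is additive on direct sums, and that $V$ is free whenever $r(V)\in\mathbb Z$. Then every $M\in\mathcal C$ that is not $A$-finite is free.*

*Proof.* For $A$-finite $V$ the module $V^d$ is free, so $V$ is projective. By Lemma 1.4, $M$ is a direct sum of infinitely many nonzero $A$-finite objects. Sort them into at most $d$ classes by the value of $r$ modulo $\mathbb Z$. Each infinite class can be partitioned into sets of $d$ members, and each such set has a free direct sum. Hence $M\cong V\oplus L$, where $L$ is free of infinite rank and the $A$-finite object $V$ is the sum of the finite classes.

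The module $V^{(\mathbb N)}\cong(V^d)^{(\mathbb N)}$ is free of at most countable rank, so $L\cong V^{(\mathbb N)}\oplus L$. Therefore $M\cong V\oplus V^{(\mathbb N)}\oplus L\cong L$. $\square$

**Theorem 4.2** (Skryabin). *Let $A$ be semilocal and $H$-simple, with $A/Q\otimes H$ weakly finite for all $Q\in\operatorname{Max}A$. Then every $M\in\mathcal M_A^H$ is projective. It is free if and only if $M/MQ$ is free over $A/Q$ for some $Q\in\operatorname{Max}A$.*

*Proof.* For $A$-finite $M$ put, as in [9, Lemma 3.4],
$$r_Q(M)=\frac{\operatorname{length}M/MQ}{\operatorname{length}A/Q},\qquad r(M)=\max_Q r_Q(M).$$
Suppose that $r(M)=r_P(M)$ is an integer $n$. Then $(A/Q)^n$ maps onto $M/MQ$ for each $Q$, so Nakayama's lemma gives a surjection $\pi:A^n\to M$. Also $M/MP\cong(A/P)^n$. The map of Lemma 1.2 is thus a map between free modules of rank $n$ over $A/P\otimes H$. It is surjective by Lemma 1.1(ii), hence bijective. So $\pi$ is an isomorphism.

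Let $d$ be a common multiple of the lengths of the rings $A/Q$. For any $A$-finite $M$, the previous paragraph shows that $M^d$ is free. Hence $M$ is projective and $r_Q(M)=r(M)$ for all $Q$. In particular $r$ is additive. If some $M/MQ$ is free, then $r(M)$ is an integer, and $M$ is free. The converse is clear. All remaining objects are free by Lemma 4.1. $\square$

The two-sided finite dimensional version [9, Th. 4.2] follows from section 2 and Lemma 4.1.

**Corollary 4.3.** *Let $H$ be weakly finite, and let $A$ be finite dimensional and $H$-simple. Then $A$ is Frobenius, and all objects of $\mathcal M_A^H$ and ${}_A\mathcal M^H$ are projective. Such an object is free if and only if its reduction modulo some $Q\in\operatorname{Max}A$ is free over $A/Q$.*

*Proof.* For finite dimensional $V$ put $r(V)=\dim V/\dim A$. By Corollary 2.2, $A$ is Frobenius, $V$ is free when $r(V)\in\mathbb Z$, and $V^{\dim A}\cong A^{\dim V}$. So $V$ is projective, and its reduction modulo $Q$ has dimension $r(V)\dim A/Q$. If that reduction is free, then $r(V)\in\mathbb Z$. Lemma 4.1 with $d=\dim A$ covers the infinite dimensional objects. $\square$
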